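# Diffusion coefficient estimation for rough processes: the nonparametric minimax rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** One path of a scalar stochastic Volterra equation with fractional kernel is observed at $n$ equidistant times of a fixed interval. The Hurst index $H\in(0,1/2)$, the drift and the diffusion function are all unknown. We prove that a non-degenerate diffusion function with Hölder smoothness $\beta\ge1$ can be estimated in $L^2$, on the region visited by the path, at the rate $n^{-\beta/(2\beta+1)}$, and that this rate is optimal. It does not depend on $H$, although for $H(2\beta+1)<1$ it requires a spatial resolution much finer than the displacement of the process between two observations. The proof rests on an estimating function whose bias is $O(n^{-1/2})$ at every spatial frequency.

## 1. Introduction

Stochastic Volterra equations of the form
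$$X_t=x_0+\int_0^tK_{H^\star}(t-s)\,b_s\,ds+\int_0^tK_{H^\star}(t-s)\,a(X_s)\,dB_s,\qquad K_H(u)=\frac{u^{H-1/2}}{\Gamma(H+1/2)}\mathbf 1_{u>0},\tag{1.1}$$
with $H^\star\in(0,1/2)$, are standard models for rough dynamics with memory, in particular for volatility [1, 7, 11]. Their solutions are neither Markov processes nor semimartingales.

The statistical literature on these models mainly concerns finite-dimensional parameters. The Hurst index of a volatility process is estimated from prices in [5, 6]. Drift parameters of ergodic affine models are treated in [3, 4]. Gloter and Yoshida [13, 14] estimate a nonlinear parametric drift under small noise. In [13] they reconstruct the driving semimartingale from a sample with step $h$, with an error of order $h^{1/2}$, and deduce an estimator which is efficient when the kernel and the function $a$ are known.

In this work the noise level is fixed, neither $H^\star$ nor $b$ is known, and we estimate the function $c^\star=a^2$ from $(X_{i/n})_{0\le i\le n}$. For diffusions this is a classical problem [8, 16, 17, 19]. Local averages of squared increments reach the minimax rate $n^{-\beta/(2\beta+1)}$ when $c^\star$ has smoothness $\beta$. A related nonparametric problem for parabolic SPDEs is studied in [2]. We know of no minimax result for the function $a$ in (1.1).

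There are two obstacles. First, the process moves by about $h^{H^\star}$ in one step $h=1/n$, so a squared increment reflects an average of $c^\star$ over that distance. The rate above needs the resolution $n^{-1/(2\beta+1)}$, which is finer as soon as $H^\star(2\beta+1)<1$. For $H^\star=0.1$ and $\beta=2$, the two scales are $n^{-1/10}$ and $n^{-1/5}$. One might then expect an ill-posed problem and a slower rate, as for diffusions sampled at a fixed step [15]. Second, each correction of the Euler approximation gains only a factor $h^{H^\star}$. Many corrections are needed, and they involve the unobserved past of the path. The reconstruction of [13] does not supply them, because its error bound has the size of a one-step increment.

We show that roughness nevertheless costs nothing in rate. For every $H^\star\in(0,1/2)$ and every $\beta\ge1$, we construct an estimator such that
$$\|\widehat c-c^\star\|_{L^2(J)}=O_{\mathbb P}\big(n^{-\beta/(2\beta+1)}\big)$$
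on the event that the local time of $X$ is bounded below on the interval $J$ (Theorem 4.1). We also prove the matching lower bound (Theorem 4.2). Neither bound has a logarithmic loss.

Below the scale $h^{H^\star}$, the estimator uses the positions $X_{i/n}$ instead of the increments. Heuristically, the occupation density at these scales is a slowly varying function times $(c^\star)^{-\kappa_{H^\star}}$, where
$$\kappa_H=\frac{\Gamma(2H)\sin(\pi H)}{\Gamma(H+1/2)^2}.$$
The proof expands the conditional expectations of Fourier statistics around a Gaussian model. After each step, the unobserved terms are replaced by bounded observable terms with almost the same Gaussian conditional expectation.

Several tools are borrowed. The expansion is a parametrix argument based on Itô's formula for conditional means, as used in [1, 23]. Iterated bias corrections of another kind appear in [6]. Our study of the local time uses the one-step Euler approximation of [9], which Friesen [10] applied to Volterra occupation measures. The lower bound combines Föllmer's entropy inequality [20] with a random time change; time changes are used to compare diffusion experiments in [12].

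Section 2 states the assumptions. Section 3 constructs the estimating function. Section 4 contains the statistical results and their proofs. Auxiliary lemmas are proved in the Appendix.

## 2. Model

Let $B$ be a Brownian motion on a filtered space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ satisfying the usual conditions. Let $X$ be a continuous adapted solution of (1.1) on $[0,1]$, with $x_0\in\mathbb R$ fixed. We observe $X$ at the times $t_i=ih$, $0\le i\le n$, where $h=1/n$.

Fix $\beta\ge1$ and $L>1$, and let $l$ be the largest integer strictly smaller than $\beta$. We denote by $\Sigma(\beta,L)$ the set of $L$-Lipschitz functions $c:\mathbb R\to[1/L,L]$ which are $l$ times differentiable, with $|c^{(l)}(x)-c^{(l)}(y)|\le L|x-y|^{\beta-l}$.

**A1.** $H^\star\in[H_-,H_+]$, where $0<H_-\le H_+<1/2$.

**A2.** $a=\sqrt{c^\star}$ with $c^\star\in\Sigma(\beta,L)$.

**A3.** The process $b$ is progressively measurable and $\mathbb E\int_0^1b_s^2\,ds\le L$.

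We write $\mathcal P$ for the collection of these models. Up to a change of $L$, it contains the Lipschitz drifts $b(X_s)$. It also contains the kernels $K_{H^\star}+K_{H^\star}*G$ with unknown $G\in L^2$, of the type considered in [13], because the term containing $G$ can be moved into $b$.

When $b=0$, the equation has a unique strong solution [24], and the Burkholder–Davis–Gundy inequality gives
$$\|X_t-X_s\|_{L^q}\le C|t-s|^{H^\star},\qquad q\ge2.\tag{2.1}$$
By Lemmas 5.1 and 5.4, in every model of $\mathcal P$ the occupation measure of $(X_t)_{t\le1}$ has a continuous density $\ell$, which we call the local time.

With $V_H=1/(\Gamma(2H+1)\sin\pi H)$, we have
$$\int_{\mathbb R}\big(K_H(s-u)-K_H(s'-u)\big)^2du=2\int_{\mathbb R}\big(K_H(s-u)-K_H(s'-u)\big)K_H(s-u)\,du=V_H|s-s'|^{2H}.\tag{2.2}$$
The first integral is the variance of a fractional Brownian increment. The second follows by polarization, since $K_H$ vanishes at infinity. Note that $\kappa_H=V_H^{-1}\int_0^1K_H^2$.

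We write $\|\cdot\|_q$ for the norm of $L^q(\mathbb R)$, $\|\cdot\|_I$ for that of $L^2(I)$, and $\|\cdot\|_{L^q}$ for that of $L^q(\Omega)$. The total variation of a measure $m$ is $\|m\|$. Fourier transforms are normalized by $g(x)=\int\widehat g(\xi)e^{\mathrm i\xi x}d\xi$. We put $\mathbb E_s=\mathbb E[\,\cdot\mid\mathcal F_s]$, with $\mathcal F_s=\mathcal F_0$ and $X_s=x_0$ for $s<0$. Constants $C$ are uniform over the model, and all estimates are meant for $n$ large enough.

## 3. An almost unbiased estimating function

### 3.1. Main result

In this section $b=0$. We are given a deterministic working index $H\in[H_-,H_+]$ with $|H-H^\star|\le Dn^{-1/2}$, and constants may depend on $D$. Set
$$K=K_H,\qquad K^\star=h^{H-H^\star}K_{H^\star},\qquad c_n=h^{2(H^\star-H)}c^\star,\qquad Z_t=\int_0^t\sqrt{c_n(X_s)}\,dB_s .$$
Then $X_t=x_0+\int_0^tK^\star(t-s)\,dZ_s$. Moreover $c_n\in\Sigma(\beta,2L)$ and $\|c_n-c^\star\|_\infty\le Cn^{-1/2}\log n$, so it is enough to estimate $c_n$.

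Fix integers $M\ge2/H_-$, $N\ge(4M+1)/H_-$, $N_1\ge8(N+3M+3)/H_-$ and $p=4N_1+1$. Define
$$\lambda=\lceil n^{1/N_1}\rceil,\qquad\Delta_0=h\lambda,\qquad\Delta_k=h\lambda^{N+3k}\ \ (1\le k\le M+1),\qquad\Delta=\Delta_{M+1},$$
$$\eta=n^{-H_-/4},\qquad\rho=\lambda\Delta^H,\qquad\Lambda_k=\Delta_{k+1}^{-H}\log n,\qquad\Lambda=\Lambda_1 .$$
The $\Delta_k$ are time lags, $\rho$ is the size of a spatial window, and the $\Lambda_k$ are frequency cutoffs. They satisfy
$$\lambda^{1-p}\le n^{-4},\quad\eta^M\le n^{-1/2},\quad\Delta/h\le\eta^{-1},\quad h^{1/2}\le\rho\le\eta\le\lambda^{-2M-1},\quad\lambda\le\rho\Lambda\le\lambda^{2M},\quad\Lambda\le n^{H^\star}.\tag{3.1}$$

Let $n_1=\lceil\sqrt n\rceil$ and $\mathcal I=\{i\le n:t_i-\Delta\ge n_1h\}$. For $i\in\mathcal I$, put $Y_i=X_{t_i-\Delta}$, and let $\gamma_i$ be the projection on $[1/(2L),2L]$ of
$$\frac1{n_1V_Hh^{2H}}\sum_{j=0}^{n_1-1}\big(X_{t_i-\Delta-jh}-X_{t_i-\Delta-(j+1)h}\big)^2 .$$
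This is a crude $\mathcal F_{t_i-\Delta}$-measurable estimate of $c_n(Y_i)$. We call $c\in\Sigma(\beta,2L)$ *admissible* if $|c(Y_i)-\gamma_i|\le\eta$ for all $i\in\mathcal I$. Let
$$\Omega_n=\{c_n\text{ is admissible}\}\cap\Big\{\sup_{|s-s'|\le\Delta}|X_s-X_{s'}|\le\rho/2\Big\}.$$
Lemma 5.3 gives $\|\gamma_i-c_n(Y_i)\|_{L^q}\le C\eta^2$ for every $q$. By (2.1) and Kolmogorov's criterion, the Hölder seminorm of $X$ of order $H^\star-1/(2N_1)$ has bounded moments of all orders. Hence
$$\mathbb P(\Omega_n^c)\le Cn^{-2}.\tag{3.2}$$

Let $\chi$ be smooth and even, with $\mathbf 1_{[-1,1]}\le\chi\le\mathbf 1_{[-2,2]}$. Set
$$\chi_i(x)=\chi\Big(\frac{x-Y_i}\rho\Big),\qquad\phi_\Lambda(x)=\frac1{2\pi}\int\chi(\zeta/\Lambda)e^{\mathrm i\zeta x}d\zeta,\qquad\widehat\ell(x)=\frac1n\sum_{i\in\mathcal I}\phi_\Lambda(x-X_{t_i}).$$
Thus $\widehat\ell$ is a kernel estimator of the local time. In Section 3.2 we associate with each $c\in\Sigma(\beta,2L)$ a function $\mathcal E(c)\in L^2(\mathbb R;\mathbb C)$, computed from $c$, $H$ and the observations.

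**Theorem 3.1.** *Assume A1, A2 and $b=0$.*

*(i) We have*
$$\sup_{\xi\in\mathbb R}\ \mathbb E\Big|\int e^{\mathrm i\xi x}\mathcal E(c_n)(x)\,dx\Big|^2\le\frac Cn .$$

*(ii) Let $\omega:\mathbb R\to(0,1]$ be square integrable, with $\omega(x)\le3\omega(y)$ whenever $|x-y|\le4\rho$. On $\Omega_n$, every admissible $c$ satisfies*
$$\big\|\omega\big(\mathcal E(c)-\mathcal E(c_n)-\widehat\ell\cdot(c-c_n)\big)\big\|_2\le C\lambda^{-1}\|\widehat\ell\|_\infty\|\omega(c-c_n)\|_2+C/n .$$

So $\mathcal E(c)$ behaves like $\ell\cdot(c-c_n)$ plus a white noise of level $n^{-1/2}$.

### 3.2. Construction by successive corrections

Fix $i\in\mathcal I$ and $c\in\Sigma(\beta,2L)$. Write $t=t_i$, $\gamma=\gamma_i$, and
$$g=\chi_i\cdot(1-c/\gamma),\qquad\widetilde g=\widehat g\,\mathbf 1_{[-n^2,n^2]} .$$
We have $\|g\|_2+\rho\|g'\|_2\le C\rho^{1/2}(|c(Y_i)-\gamma|+\rho)$. The Cauchy–Schwarz inequality then gives
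$$\|\widehat g\|_1\le C(|c(Y_i)-\gamma|+\rho),\qquad\|\widehat g-\widetilde g\|_1\le Cn^{-1/2}.\tag{3.3}$$

**States.** A *state* is a pair $(m,s)$, where $m$ is a finitely supported real measure on $[t-\Delta,t]$ with $\|m\|\le n^3$, and $s\in[t-\Delta,t]$. It has *level* $k$ if $s$ and the support of $m$ lie in $[t-\Delta_k,t]$. Define
$$\psi_m(u)=\int K(y-u)\,m(dy),\qquad Q_m(u,s)=\frac\gamma2\int_u^s\psi_m^2,\qquad\pi_{m,s}(du)=\frac\gamma2\psi_m(u)^2e^{-Q_m(u,s)}\mathbf 1_{u<s}\,du .$$
The measure $\pi_{m,s}$ has mass at most $1$. A star denotes the same objects built with $K^\star$. To a state we attach the random variable
$$\mathsf e(m,s)=\exp\Big(\mathrm i\int\mathbb E_s[X_y]\,m(dy)\Big)=\exp\Big(\mathrm i\,m(\mathbb R)x_0+\mathrm i\int_0^s\psi^\star_m\,dZ\Big),$$
using a jointly continuous version of $\mathbb E_s[X_y]$. It is observed when $s=t$ and $m$ is carried by the grid.

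For $t-\Delta\le v\le s$, Itô's formula applied to $u\mapsto e^{-Q^\star_m(u,s)}\mathsf e(m,u)$ gives
$$\mathbb E_v\,\mathsf e(m,s)=e^{-Q^\star_m(v,s)}\mathsf e(m,v)+\mathbb E_v\int_v^s\Big(1-\frac{c_n(X_u)}\gamma\Big)\mathsf e(m,u)\,\pi^\star_{m,s}(du).\tag{3.4}$$
Let $[m,s]$ be the unit mass at the state $(m,s)$. Since $e^{\mathrm i\xi'X_u}\mathsf e(m,u)=\mathsf e(m+\xi'\delta_u,u)$, the last term of (3.4) leads to the linear operator
$$\mathcal D_v[m,s]=\int_v^s\pi_{m,s}(du)\int\widetilde g(\xi')\,[m+\xi'\delta_u,u]\,d\xi' .$$
We use it at the times $v_0=t-\Delta_0$ and $v_k=t-\Delta_{k+1}$, $1\le k\le M$.

**Replacement by an observed state.** Let $(m,s)$ have level $k\in\{1,\dots,M\}$, and put $\mu_j=\int(t-y)^jm(dy)$ for $0\le j<p$. Let $\bar m$ be the unique measure on $\{t-l\lambda^2\Delta_k:0\le l<p\}$ with the same $p$ moments. Set
$$\Xi(m)=\max_{1\le j<p}|\mu_j|(\lambda\Delta_k)^{H-j},\qquad\theta_k(m)=\chi(\mu_0/\Lambda_k)\,\mathbf 1_{\Xi(m)\le\log n},$$
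$$W_k(m,s)=\theta_k(m)\,e^{Q_{\bar m}(v_k,t)-Q_m(v_k,s)},\qquad\mathcal R_k[m,s]=W_k(m,s)\,[\bar m,t].$$

**The initial statistic.** Let $d_j=2^{-p}(-1)^j\binom pj$ and $d=h^{-H}\sum_{j=0}^pd_j\delta_{t-jh}$. By (2.2),
$$w_\xi:=\exp\Big(-\frac\gamma2\int_{-\infty}^t\big(\psi_d^2+2\psi_{\xi\delta_t}\psi_d\big)\Big)=\exp\Big(\frac{\gamma V_H}4\Big[\sum_{j,l}d_jd_l|j-l|^{2H}+2\xi h^H\sum_jd_jj^{2H}\Big]\Big).\tag{3.5}$$
Let $z_0\in(0,1]$ be the constant of Lemma 3.2 below. For $|\xi|\le n^2$, define
$$\nu_0=\begin{cases}[\xi\delta_t+d,t]-w_\xi[\xi\delta_t,t],&|\xi|h^H\le z_0\quad\text{(low frequencies)},\\ [\xi\delta_t,t],&|\xi|h^H>z_0\quad\text{(high frequencies)},\end{cases}$$
$$\sigma(\xi)=\int\nu_0(dm,ds)\int_{v_0}^t\pi_{m,t}(du)\,e^{-Q_{m-\xi\delta_u}(-\infty,u)} .$$

**The estimating function.** Put
$$\nu'_0=\nu_0,\qquad\nu_{k+1}=\mathcal D_{v_k}\nu'_k\quad(0\le k\le M),\qquad\nu'_k=\nu_k-\mathcal R_k\nu_k\quad(1\le k\le M),$$
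and define
$$U_i(\xi;c)=\frac{\gamma}{\sigma(\xi)}\Big(\int\mathsf e\,d\nu_0-\sum_{k=1}^M\int\mathsf e\,d(\mathcal R_k\nu_k)\Big)\mathbf 1_{|\xi|\le n^2},$$
$$\mathcal E_i(c)(x)=\frac{\chi_i(x)}{2\pi}\int e^{-\mathrm i\xi x}U_i(\xi;c)\,d\xi,\qquad\mathcal E(c)=\frac1n\sum_{i\in\mathcal I}\mathcal E_i(c).$$
Only observed states appear in $U_i$, and the weights use only the working kernel $K$. The next three lemmas describe these weights.

**Lemma 3.2.** *There is $z_0\in(0,1]$, depending only on $L$, $H_\pm$ and $p$, such that $1/C\le\sigma(\xi)\le C$ for all $|\xi|\le n^2$.*

*Proof.* The upper bound is clear. Put $z=\xi h^H$, and note that $\psi_{m-\xi\delta_u}=\psi_m$ on $[u,t]$. At high frequencies, (2.2) gives
$$\sigma(\xi)=\int_0^\lambda\frac\gamma2z^2K(x)^2e^{-\gamma V_Hz^2x^{2H}/2}dx=\kappa_H\big(1-e^{-\gamma V_Hz^2\lambda^{2H}/2}\big)\ge\kappa_H/2 .$$
At low frequencies, let $\Psi(x)=\sum_jd_jK(x-j)$ and $\Psi_1(x)=-\frac{V_H}2\sum_jd_j|x-j|^{2H}$. Then (2.2) gives
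$$\sigma(\xi)=\frac{\gamma w_\xi}2\int_0^\lambda e^{-\gamma V_Hz^2x^{2H}/2}\Big[(zK+\Psi)^2e^{\gamma z\Psi_1}-z^2K^2\Big](x)\,dx .$$
The bracket equals $\Psi^2+O\big(|z|(\Psi^2+K|\Psi|+K^2|\Psi_1|)\big)$. The functions in the error term are integrable on $(0,\infty)$, because $\Psi$ and $\Psi_1$ are differences of order $p$ of power functions. Therefore
$$\sigma(\xi)\ge\frac{\gamma w_\xi}2\Big(e^{-LV_H}\int_0^1\Psi^2-C|z|\Big).$$
Since $w_\xi\ge1/C$ for $|z|\le1$, a small $z_0$ works. ∎

**Lemma 3.3.** *Let $(m,s)$ have level $k\in\{1,\dots,M\}$. Then $0\le W_k\le2$, and $\|\bar m\|\le n$ whenever $W_k\ne0$. Moreover,*
$$\big|e^{-Q_m(v_k,s)}\mathsf e(m,v_k)-W_k\,e^{-Q_{\bar m}(v_k,t)}\mathsf e(\bar m,v_k)\big|\le Cn^{-1/2}\big(1+\sup_{u\le1}|Z_u|\big).\tag{3.6}$$

*Proof.* For $x\ge\lambda\Delta_k$, Taylor's formula gives
$$\psi_m(t-x)=\sum_{j<p}\frac{(-1)^j}{j!}\mu_jK^{(j)}(x)+O\big(n^3\Delta_k^p\,x^{H-1/2-p}\big).\tag{3.7}$$
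By (3.1), the remainder has norm at most $C/n$ in $L^2([\lambda\Delta_k,\infty))$.

The functions $K^{(j)}$, $j<p$, are nonzero multiples of distinct powers. They are therefore linearly independent in $L^2([1/2,1])$, uniformly in $H\in[H_-,H_+]$. By scaling,
$$\max_{0\le j<p}|\mu_j|\,y^{H-j}\le C\big(\|\psi_m\|_{[v_k,s]}+1/n\big),\qquad2\lambda\Delta_k\le y\le\lambda^3\Delta_k .$$
Using the two extreme values of $y$, we obtain
$$\theta_k(m)<1\ \Longrightarrow\ Q_m(v_k,s)\ge(\log n)^2/C.\tag{3.8}$$

The measure $\bar m-\mu_0\delta_t$ has moments $0,\mu_1,\dots,\mu_{p-1}$. Inverting a fixed Vandermonde matrix and using (2.2), we get
$$(\lambda^2\Delta_k)^H\|\bar m-\mu_0\delta_t\|+\|\psi_{\bar m}-\psi_{\mu_0\delta_t}\|_2\le C\lambda^{H-1}\Xi(m).\tag{3.9}$$

Suppose that $\theta_k(m)>0$. Then $|\mu_0|\le2\Lambda_k$ and $\Xi(m)\le\log n$, so $\|\bar m\|\le n$ and $\|\psi_{\bar m}\|_{[v_k,t]}\le C\log n$. Let $s'=t-\lambda^2\Delta_k\le s$. By (3.7) and (3.9), each of
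$$\|\psi_{\bar m}-\psi_{\mu_0\delta_t}\|_2,\qquad\|\psi_m-\psi_{\mu_0\delta_t}\|_{[v_k,s']},\qquad\|\psi_{\mu_0\delta_t}\|_{[s',t]}$$
is at most $C\lambda^{-H}\log n$. Hence $\|\psi_{\bar m}\|_{[v_k,t]}\le\|\psi_m\|_{[v_k,s]}+C\lambda^{-H}\log n$. The exponent in $W_k$ is thus at most $C\lambda^{-H}(\log n)^2$, and $W_k\le2$.

The left side of (3.6) equals $e^{-Q_m(v_k,s)}|\mathsf e(m,v_k)-\theta_k\mathsf e(\bar m,v_k)|$. By (3.8), it is at most
$$\frac Cn+\theta_k\Big|\int_0^{v_k}\psi^\star_{m-\bar m}\,dZ\Big| .$$
The first $p$ moments of $m-\bar m$ vanish. So, for $\theta_k>0$ and $x\ge\lambda^3\Delta_k$,
$$|\psi^\star_{m-\bar m}(t-x)|+x\,|(\psi^\star_{m-\bar m})'(t-x)|\le Cn^3(\lambda^2\Delta_k)^px^{H^\star-1/2-p}.$$
An integration by parts bounds the stochastic integral, simultaneously for all such $m$, by $Cn^3\lambda^{-p}h^{-1/2}\sup|Z|$. This gives (3.6). ∎

By induction, $\nu_k$ is carried by states of level $k$ with $\|m\|\le(k+2)n^2$, so the construction is well defined. The operator $\mathcal D_v$ adds $\xi'$ to $m(\mathbb R)$, and $\mathcal R_k$ preserves $m(\mathbb R)$. Consequently
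$$\int\mathsf e\,d(\mathcal R_k\nu_k)=\int G_k(\xi,\xi_1,\dots,\xi_k)\prod_{l=1}^k\widetilde g(\xi_l)\,d\xi_l,\qquad|G_k|\le C\,\mathbf 1_{|\xi+\xi_1+\dots+\xi_k|\le2\Lambda},\tag{3.10}$$
where the random kernels $G_k$ do not depend on $c$.

**Lemma 3.4.** *On $\Omega_n$, for $|\xi|,|\xi_1|\le n^2$ and $\zeta=\xi+\xi_1$,*
$$\big|G_1(\xi,\xi_1)-\sigma(\xi)\chi(\zeta/\Lambda)e^{\mathrm i\zeta X_t}\big|\le C\lambda^{-2M-1}\mathbf 1_{|\zeta|\le2\Lambda}.$$

*Proof.* We may assume $|\zeta|\le2\Lambda$. By construction,
$$G_1=\int\nu_0(dm_0,ds)\int_{v_0}^t\pi_{m_0,t}(du)\,W_1(m,u)\,\mathsf e(\bar m,t),\qquad m=m^\circ+\zeta\delta_u,\quad m^\circ=m_0-\xi\delta_u .$$
At high frequencies, the set $\{u:|\xi|(t-u)^H>\lambda\}$ has $\pi_{m_0,t}$-measure at most $e^{-\lambda^2/C}$. We discard it from both $G_1$ and $\sigma$.

Put $y=t-u$ at high frequencies and $y=\Delta_0$ at low frequencies. Then $m^\circ$ has zero total mass, is carried by $[t-y,t]$, and satisfies $\|m^\circ\|y^H\le C\lambda$. Let $\vartheta=\lambda^{-NH}\le\lambda^{-4M-1}$. We have $\Lambda\Delta_0^H\le\vartheta$. Also $|\mu_j|\le C\lambda\Delta_0^{j-H}$ for $j\ge1$, so $\Xi(m)\le C\lambda\vartheta$ and $\theta_1(m)=\chi(\zeta/\Lambda)$. By (3.9),
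$$\|\psi_{\bar m}\|^2_{[v_1,t]}=\zeta^2\|K\|^2_{[0,\Delta_2]}+O(\lambda^2\vartheta).$$

Next, $\|\psi_{m^\circ}\|_2\le C\lambda$, and $|\psi_{m^\circ}(t-x)|\le C\lambda y^{1-H}x^{H-3/2}$ for $x\ge2y$. Since $H\le H_+<1/2$, it follows that
$$|\zeta|\int|\psi_{m^\circ}|\,\psi_{\delta_u}\le C\lambda\Lambda y^H\le C\lambda\vartheta,\qquad\|\psi_{m^\circ}\|^2_{(-\infty,v_1]}\le C\lambda^2\vartheta .$$
As $K$ decreases, we also have $\zeta^2\|K\|^2_{[u-v_1,\Delta_2]}\le\zeta^2\|K\|^2_{[0,\Delta_0]}\le C\vartheta$. Expanding the square gives
$$\|\psi_m\|^2_{[v_1,u]}=\|\psi_{m^\circ}\|^2_{(-\infty,u]}+\zeta^2\|K\|^2_{[0,\Delta_2]}+O(\lambda^2\vartheta).$$
Therefore $W_1(m,u)=\chi(\zeta/\Lambda)e^{-Q_{m^\circ}(-\infty,u)}+O(\lambda^2\vartheta)$.

Finally, $\bar m-\zeta\delta_t$ has zero total mass, so on $\Omega_n$ the bound (3.9) yields
$$|\mathsf e(\bar m,t)-e^{\mathrm i\zeta X_t}|\le\rho\,\|\bar m-\zeta\delta_t\|\le C\lambda\vartheta\rho\Delta_1^{-H}=C\lambda^{2+3MH}\vartheta\le C\lambda^{2M}\vartheta .$$
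The last inequality uses $M\ge4$. Integrating these estimates proves the lemma. ∎

### 3.3. Proof of Theorem 3.1

**Proof of (i).** Take $c=c_n$, and fix $i$ and $|\xi|\le n^2$. By (3.3), (3.10) and Lemma 3.2, $U_i$ is bounded. In view of (3.2), we may work on the $\mathcal F_{t-\Delta}$-measurable event $\{|c_n(Y_i)-\gamma|\le\eta\}$, on which $\|\widehat g\|_1\le C\eta$.

*Step 1: the Gaussian part of the initial statistic.* Let $\mathcal G(v)=\int e^{-Q^\star_m(v,t)}\mathsf e(m,v)\,d\nu_0$. We claim that
$$\|\mathcal G(t-jh)\|_{L^2}\le C\big((1+j)^{1-p}+n^{-1/2}\big),\qquad0\le j\le\Delta/h.\tag{3.11}$$
At high frequencies, $|\mathcal G(t-jh)|\le\exp(-j^{2H^\star}/C)$, which is enough.

At low frequencies we may assume $j\ge2p$. The starred weight $w^\star_\xi$ is given by the last expression in (3.5), with the same value of $\xi h^H$ and with $H$ replaced by $H^\star$ elsewhere. Thus $|w_\xi-w^\star_\xi|\le Cn^{-1/2}$, and for $v=t-jh$,
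$$|\mathcal G(v)|\le Cn^{-1/2}+C\Big|\exp\Big(\frac\gamma2\int_{-\infty}^v\big(\psi_d^{\star2}+2\psi^\star_{\xi\delta_t}\psi^\star_d\big)+\mathrm i\int_0^v\psi^\star_d\,dZ\Big)-1\Big| .$$
For $x\ge2p$ we have $|\psi^\star_d(t-hx)|\le Ch^{-1/2}x^{H^\star-1/2-p}$ and $|\psi^\star_{\xi\delta_t}(t-hx)|\le Ch^{-1/2}x^{H^\star-1/2}$. This proves (3.11).

By (3.10), the corrections in $U_i$ are $O(\eta)$. By (3.2), the last term of (3.4) is $O(\eta)$ in $L^2$. Hence
$$\|\mathbb E_{t-jh}U_i\|_{L^2}\le C\big((1+j)^{-1}+\eta\big),\qquad0\le j\le\Delta/h.\tag{3.12}$$

*Step 2: the bias.* We have $Q_{m+\xi'\delta_u}(u,t)=Q_m(u,s)+Q_m(s,t)$ and $\int Q_m(u,s)\,\pi_{m,s}(du)\le1$. With $W_k\le2$, induction gives
$$\int\big(1+Q_m(s,t)\big)\,d|\nu_k|\le C\eta^k,\tag{3.13}$$
and the same bound for $\nu'_k$.

Conditionally on $\mathcal F_{t-\Delta}$, the number $\gamma$ and the measures $\nu'_k$ are deterministic. We integrate (3.4), with $v=v_k$, against $\nu'_k$, and make three substitutions in the last term.

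- We replace $1-c_n(X_u)/\gamma$ by $g(X_u)$. They agree on $\Omega_n$, so the cost is $O(1/n)$ in $L^2$.
- We replace $\pi^\star$ by $\pi$. By Lemma 5.5, (3.13) and $|g|\le C\eta$, the cost is $O(\eta n^{-1/2}\log n)$.
- We replace $\widehat g$ by $\widetilde g$. By (3.3), the cost is $O(n^{-1/2})$.

Thus, for $0\le k\le M$,
$$\mathbb E_{t-\Delta}\Big[\int\mathsf e\,d\nu'_k-\int\mathsf e\,d\nu_{k+1}\Big]=\mathbb E_{t-\Delta}\int e^{-Q^\star_m(v_k,s)}\mathsf e(m,v_k)\,d\nu'_k+O_{L^2}(n^{-1/2}).$$
For $k=0$, the right side is $O_{L^2}(n^{-1/2})$ by (3.11) with $j=\lambda$. For $k\ge1$, Lemma 5.5 and (3.13) let us replace $Q^\star$ by $Q$ at the cost $O(\eta n^{-1/2}\log n)$, and then (3.6) gives the same conclusion.

We now sum over $k$. The left side telescopes, and $\|\nu_{M+1}\|\le Cn^{-1/2}$ by (3.1) and (3.13). Since $\gamma/\sigma(\xi)$ is bounded and $\mathcal F_{t-\Delta}$-measurable,
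$$\|\mathbb E_{t-\Delta}U_i\|_{L^2}\le Cn^{-1/2}.\tag{3.14}$$

*Step 3: summation over $i$.* We have
$$\int e^{\mathrm i\xi x}\mathcal E_i(c_n)(x)\,dx=\int\widehat{\chi_i}(\xi')\,U_i(\xi+\xi';c_n)\,d\xi' .$$
The function $\widehat{\chi_i}$ is $\mathcal F_{t_i-\Delta}$-measurable, and its modulus is deterministic with bounded integral. So these variables also satisfy (3.12) and (3.14). Lemma 5.2 with $j_*=\Delta/h$ bounds the $L^2$ norm of their sum by $C\sqrt n\,(1+\eta\sqrt{\Delta/h})\le C\sqrt n$. This proves (i).

**Proof of (ii).** Let $f=c-c_n$. The functions $g$ attached to $c$ and to $c_n$ differ by $-\chi_if/\gamma$, and both satisfy $\|\widetilde g\|_1\le C\eta$.

In (3.10), change one factor at a time and use Young's inequality. The terms with $k\ge2$ contribute at most $C\Lambda\eta\|\chi_if\|_2$ to the $L^2(d\xi)$ norm of $U_i(\cdot;c)-U_i(\cdot;c_n)$.

By Lemmas 3.2 and 3.4, the term $k=1$ contributes
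$$\int\chi\Big(\frac{\xi+\xi_1}\Lambda\Big)e^{\mathrm i(\xi+\xi_1)X_{t_i}}\,\widehat{\chi_if}(\xi_1)\,d\xi_1=\int e^{\mathrm i\xi x}(\chi_if)(x)\,\phi_\Lambda(x-X_{t_i})\,dx,$$
up to two errors. The error from Lemma 3.4 has norm at most $C\Lambda\lambda^{-2M-1}\|\chi_if\|_2$. The error from the truncations at $n^2$ only involves $|\xi_1|\ge n^2/2$, so its norm is at most $C\Lambda n^{-2}\|(\chi_if)'\|_2\le C/n$.

On $\Omega_n$ we have $|X_{t_i}-Y_i|\le\rho/2$. Since $\rho\Lambda\ge\lambda$ and $\phi_1$ is a Schwartz function, $\|(1-\chi_i^2)\phi_\Lambda(\cdot-X_{t_i})\|_2\le C/n$. Therefore
$$\mathcal E_i(c)-\mathcal E_i(c_n)=f\,\phi_\Lambda(\cdot-X_{t_i})+T_i+T'_i,\qquad\|T_i\|_2\le C\Lambda\lambda^{-2M-1}\|f\|_{I_i},\quad\|T'_i\|_2\le C/n,$$
where $T_i$ is supported in $I_i=[Y_i-2\rho,Y_i+2\rho]$.

Let $N_*$ be the largest number of intervals $I_i$ containing a common point. The function $F(x)=(2\sin(x/2)/x)^2$ is bounded below on $[-3,3]$, and its Fourier transform is supported in $[-1,1]$. As $\rho\Lambda\ge1$,
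$$N_*\le C\sup_x\sum_{i\in\mathcal I}F\Big(\frac{X_{t_i}-x}\rho\Big)=Cn\sup_x\int F\Big(\frac{y-x}\rho\Big)\widehat\ell(y)\,dy\le Cn\rho\|\widehat\ell\|_\infty .$$
By the Cauchy–Schwarz inequality and the condition on $\omega$,
$$\Big\|\omega\sum_iT_i\Big\|_2^2\le N_*\sum_i\|\omega T_i\|_2^2\le CN_*^2\Lambda^2\lambda^{-4M-2}\|\omega f\|_2^2 .$$
Since $\rho\Lambda\le\lambda^{2M}$, assertion (ii) follows. ∎

## 4. Statistical application

We return to the full model, and fix a compact interval $J$ with nonempty interior. The index is estimated by a ratio of quadratic variations, as in [18]:
$$\widetilde H=\frac12\log_2\frac{\sum_{i=2}^n(X_{t_i}-X_{t_{i-2}})^2}{\sum_{i=2}^n(X_{t_i}-X_{t_{i-1}})^2}.$$
Following Le Cam's discretization device, let $\widehat H$ be a point of $(H_-+n^{-1/2}\mathbb Z)\cap[H_-,H_+]$ nearest to $\widetilde H$.

Let $r=n^{-1/(2\beta+1)}$. Choose a bounded function $\varsigma$ supported in $[-1,1]$, with integral $1$ and with vanishing moments of orders $1,\dots,\lfloor\beta\rfloor$. Let $S$ be the convolution with $r^{-1}\varsigma(\cdot/r)$. With $\mathcal E$ built from the working index $H=\widehat H$, define the contrast
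$$\mathbb C_n(c)=\|\omega\,S\mathcal E(c)\|_2,\qquad\omega(x)=\exp\big(-\operatorname{dist}(x,J)(\log n)^2\big).$$
The estimator $\widehat c$ is a minimizer of $\mathbb C_n$ over the admissible functions, and $\widehat c=1$ if there is none. The admissible set is compact for locally uniform convergence and $\mathbb C_n$ is continuous on it, so a measurable minimizer exists. The estimator uses only the observations, $J$, $\beta$, $L$ and $H_\pm$.

### 4.1. Statistical results

As for diffusions [17], the risk is evaluated on the event that the path has spent enough time everywhere in $J$.

**Theorem 4.1.** *Under A1–A3, for every $\nu>0$,*
$$\lim_{A\to\infty}\ \limsup_{n\to\infty}\ \sup_{\mathcal P}\ \mathbb P\Big(\|\widehat c-c^\star\|_{L^2(J)}>A\,n^{-\beta/(2\beta+1)},\ \inf_J\ell\ge\nu\Big)=0 .$$

**Theorem 4.2.** *Let $H^\star\in(0,1/2)$ be known, and let $b=0$. There are $\nu_0,A_0>0$ such that, for every $\nu\in(0,\nu_0]$,*
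$$\liminf_{n\to\infty}\ \inf_{\widetilde c}\ \sup_{c^\star\in\Sigma(\beta,L)}\mathbb P\Big(\|\widetilde c-c^\star\|_{L^2(J)}\ge A_0\,n^{-\beta/(2\beta+1)},\ \inf_J\ell\ge\nu\Big)>0,$$
*where the infimum is over all estimators based on $(X_{t_i})_{i\le n}$.*

**Remark 4.3.** Since $c^\star$ is bounded above and below, the same rate holds for $a$. Suppose now that $a^2$ only agrees with an element of $\Sigma(\beta,L)$ on an open interval $O\supset J$. Then Theorem 4.1 remains valid on the event that $X$ stays in $O$: it suffices to stop also at the exit time of $O$ in the proof of Lemma 5.1. This covers the rough Heston variance process on paths that stay away from zero.

**Remark 4.4.** The estimator is designed to attain the rate. Its constants are very large, and we make no claim about its finite-sample performance. Adaptation to $\beta$ and multidimensional equations are not treated here.

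### 4.2. Proofs of the statistical results

#### 4.2.1. Proof of Theorem 4.1

By Lemma 5.1, we may assume $b=0$. By Lemma 5.3(ii), $\mathbb P(|\widehat H-H^\star|>Dn^{-1/2})\le C/D^2$, with $C$ independent of $D$. Outside this event, $\widehat H$ takes at most $2D+1$ deterministic values. By a union bound, it suffices to treat a deterministic working index, as in Section 3.

Theorem 3.1(i) and Plancherel's identity give
$$\mathbb E\,\mathbb C_n(c_n)^2\le C/(nr)=Cr^{2\beta}.\tag{4.1}$$
Put $o_n=\sup_{|x-y|\le1/\log n}|\widehat\ell(x)-\ell(y)|$. Only $O(\sqrt n)$ indices are missing from $\mathcal I$, and they would change $\widehat\ell$ by $O(\Lambda n^{-1/2})=o(1)$. So Lemma 5.4 shows that $o_n\to0$ in probability and that $\|\widehat\ell\|_\infty$ is bounded in probability, uniformly over the model.

Work on $\Omega_n$, and let $f=\widehat c-c_n$. Since $c_n$ is admissible, $\mathbb C_n(\widehat c)\le\mathbb C_n(c_n)$. The weight $\omega$ varies by a factor at most $3$ over distances $4\rho$ and $r$. In particular $\|\omega Su\|_2\le C\|\omega u\|_2$ for every $u$. Theorem 3.1(ii) then yields
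$$\|\omega S(\widehat\ell f)\|_2\le2\,\mathbb C_n(c_n)+C\lambda^{-1}\|\widehat\ell\|_\infty\|\omega f\|_2+C/n .$$
Taylor's formula gives $\|Sf-f\|_\infty\le Cr^\beta$, and $\widehat\ell$ varies by at most $2o_n$ over a distance $r$. Hence
$$\|\omega(S(\widehat\ell f)-\widehat\ell f)\|_2\le C\|\widehat\ell\|_\infty r^\beta+Co_n\|\omega f\|_2 .$$

If $\inf_J\ell\ge\nu$ and $o_n\le\nu/2$, then $\widehat\ell\ge\nu/2$ within distance $1/\log n$ of $J$. The $L^2$ norm of $\omega$ outside this neighbourhood is at most $1/n$. Combining the estimates gives
$$\Big(\frac\nu2-Co_n-C\lambda^{-1}\|\widehat\ell\|_\infty\Big)\|\omega f\|_2\le2\,\mathbb C_n(c_n)+C\|\widehat\ell\|_\infty r^\beta+C/n .$$
The factor on the left is at least $\nu/4$ with probability tending to one. Moreover $\omega=1$ on $J$, and $\|c_n-c^\star\|_\infty=o(r^\beta)$. The theorem follows from (4.1). ∎

#### 4.2.2. An entropy bound

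Here and in Section 4.2.3, $b=0$, $H=H^\star$ and $K=K_H$. Let $P^n_c$ be the law of the observations when $c^\star=c$.

We use the resolvent of the first kind, as in [13]. Put $\alpha=H+1/2$. Let $\Phi$ be a compactly supported Lipschitz function vanishing on $(-\infty,y]$, and let $U$ be the convolution of $\Phi'$ with $u^{-\alpha}\mathbf 1_{u>0}/\Gamma(1-\alpha)$. Then $U$ vanishes on $(-\infty,y]$ and $|\widehat U(\xi)|=|\xi|^\alpha|\widehat\Phi(\xi)|$, so that
$$K*U=\Phi,\qquad\|U\|_2\le\|\Phi\|_2^{1-\alpha}\|\Phi'\|_2^\alpha.\tag{4.2}$$

**Proposition 4.5.** *Let $G$ be a $C^1$ function such that $G$, $G'$ and a primitive of $G$ are bounded by $1$ in absolute value. Let $c=1+\varepsilon G(\cdot/r)$, with $1/n\le r\le1$ and $0<\varepsilon\le\min(r,1/10)$. Then $\mathrm{KL}(P^n_c\,|\,P^n_1)\le Cn\varepsilon^2$.*

*Proof. Step 1: a time change that fixes the grid.* Write $c_s=c(X_s)$ and $\tau=\min(h,r^{1/H})$. For $s\in[t_{i-1},t_i)$, put $\bar c_s=c_s$ if $t_i-s\le\tau$, and $\bar c_s=1$ otherwise. With $x=t_i-s$, define the adapted processes
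$$R_s=1+\int_x^h\frac{2Hx^{2H}}{y^{2H+1}}\,(2\bar c-c-1)_{t_i-y}\,dy,\qquad\theta_s=t_i-x\,R_s^{1/(2H)} .$$
Since $2\bar c-c-1=\pm(c-1)$, we have $|R_s-1|\le\varepsilon$. Also $R'_s=\frac{2H}x(2\bar c_s-c_s-R_s)$. Differentiating the identity $(t_i-\theta_s)^{2H}=x^{2H}R_s$ gives
$$K(t_i-\theta_s)^2\,\theta'_s=K(t_i-s)^2\big(c_s+2(R_s-\bar c_s)\big).\tag{4.3}$$
Hence $\theta$ is an increasing bi-Lipschitz bijection of $[0,1]$ which fixes the grid, with $|\theta'_s-1|\le C\varepsilon$ and $|\theta_s-s|\le C\varepsilon h$.

By Lévy's theorem, $B'_{\theta_s}=\int_0^s\sqrt{\theta'}\,dB$ defines a Brownian motion in the time-changed filtration. We have
$$X_{t_j}=x_0+\int_0^{t_j}K(t_j-y)\,dB'_y+\int_0^{t_j}e(t_j,s)\,dB_s,\qquad e(t,s)=K(t-s)\sqrt{c_s}-K(t-\theta_s)\sqrt{\theta'_s}.$$

*Step 2: the last integral is produced by a drift.* Fix $s\in(t_{i-1},t_i)$. Let $\Phi_1$ be the tent function centered at $t_i$, with half-width $t_i-\theta_s$ and height $e(t_i,s)$. Let $\Phi_2$ vanish up to $t_i$, be linear on $[t_i,t_{i+1}]$, and equal $e(\cdot,s)$ from $t_{i+1}$ on, with a smooth cutoff beyond time $2$.

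By (4.2) and (4.3), $\Phi_1=K*U_1$ with $\|U_1\|_2^2\le C(R_s-\bar c_s)^2/(t_i-s)$.

For $y\ge h$, we have $|e(t_i+y,s)|+y|\partial_te(t_i+y,s)|\le C\varepsilon y^{H-1/2}$. Split $\Phi_2$ by a dyadic partition of unity in $y$. By (4.2), the piece at scale $2^lh$, $l\ge0$, has a preimage of norm at most $C\varepsilon(2^lh)^{-1/2}$. Summing, $\Phi_2=K*U_2$ with $\|U_2\|_2\le C\varepsilon h^{-1/2}$.

The function $U(\cdot,s)=U_1+U_2$ is $\mathcal F_s$-measurable, vanishes before $\theta_s$, and satisfies $\int K(t_j-y)U(y,s)\,dy=e(t_j,s)$ for all $j\le n$. So $u_y=\int_0^1U(y,s)\,dB_s$ is adapted to the time-changed filtration. The stochastic Fubini theorem gives
$$X_{t_j}=x_0+\int_0^{t_j}K(t_j-y)\,(dB'_y+u_y\,dy),\qquad0\le j\le n .$$
For a Brownian motion $B'$ and an adapted process $u$, the relative entropy of the law of $B'+\int_0^\cdot u$ with respect to Wiener measure is at most $\frac12\mathbb E\int u^2$ [20, Proposition 1]. Approximate the functions $K(t_j-\cdot)$ in $L^2$ by step functions. The data processing inequality and lower semicontinuity of the entropy then give
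$$\mathrm{KL}(P^n_c\,|\,P^n_1)\le Cn\varepsilon^2+C\sum_{i=1}^n\int_0^h\mathbb E\big[(R-\bar c)^2_{t_i-x}\big]\frac{dx}x.\tag{4.4}$$

*Step 3: each integral in (4.4) is $O(\varepsilon^2)$.* Let $s=t_i-x$. For $x\le y\le\tau$, (2.1) gives $\|c_{t_i-y}-c_s\|_{L^2}\le C\varepsilon(y/\tau)^H$. Hence, for $x\le\tau$,
$$\|R_s-\bar c_s\|_{L^2}\le C\varepsilon\int_x^\tau\frac{x^{2H}}{y^{2H+1}}\Big(\frac y\tau\Big)^Hdy+C\varepsilon\Big(\frac x\tau\Big)^{2H}\le C\varepsilon\Big(\frac x\tau\Big)^H .$$

Now let $\tau<x\le h$, so that $\tau=r^{1/H}$, and put $\delta=\sqrt{x\tau}$. For $u\ge\delta$, conditionally on $\mathcal F_{u-\delta}$, the variable $X_u$ is within $L^1$ distance $C\varepsilon\delta^H$ of a Gaussian variable with variance $\int_0^\delta K^2$. Integrating by parts against the Gaussian density gives
$$|\mathbb E_{u-\delta}\,G(X_u/r)|\le Cr\delta^{-H}+C\varepsilon\delta^H/r\le C\big((\tau/x)^{H/2}+h^H\big).$$
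Here $(1-R_s)/\varepsilon$ is the integral of $G(X_\cdot/r)$ against a weight of mass at most $1$ and of density at most $1/x$. In its second moment, separate the pairs of times at distance less than $\delta$ from the other pairs. This yields
$$\mathbb E(R_s-\bar c_s)^2\le C\varepsilon^2\big((\tau/x)^{1/2}+(\tau/x)^{H/2}+h^H\big).$$
Since $h^H\log(h/\tau)\le C$, both ranges of $x$ contribute $O(\varepsilon^2)$. ∎

#### 4.2.3. Proof of Theorem 4.2

Let $X^0$ be the Gaussian solution with $c^\star=1$, and let $\ell^0$ be its local time. We first show that $\mathbb P(\inf_J\ell^0>0)>0$.

The occupation density of $X^0-x_0$ over $[1/2,1]$ is continuous and not zero. So, with positive probability, it is positive on some fixed compact interval $J_0$ with nonempty interior. Divide $[0,1]$ into $k$ blocks of equal length. Given the past of a block, $X^0$ on the second half of that block is a smooth function plus an independent Riemann–Liouville process. By (4.2) and the Cameron–Martin theorem, replacing the smooth function by any constant gives an equivalent law. By self-similarity, the occupation density of the block is then positive on any prescribed translate of $k^{-H}J_0$, with positive conditional probability. Since $k^{1-H}\to\infty$, $k$ such translates cover $J$ when $k$ is large. This proves the claim, and we choose $\nu_0$ such that $p_0=\mathbb P(\inf_J\ell^0\ge2\nu_0)>0$.

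Let $G_0\ne0$ be smooth and supported in $(0,1)$, with integral zero and $|G_0|,|G_0'|\le1$. Put $m=\lfloor|J|/r\rfloor$ and $\varepsilon=\varepsilon_0r^\beta$. For $\mathbf e\in\{0,1\}^m$, let
$$c_{\mathbf e}(x)=1+\varepsilon\sum_{k=0}^{m-1}\mathbf e_k\,G_0\Big(\frac{x-\min J}r-k\Big).$$
For small $\varepsilon_0$, these functions belong to $\Sigma(\beta,L)$, and Proposition 4.5 gives $\mathrm{KL}(P^n_{c_{\mathbf e}}|P^n_1)\le C\varepsilon_0^2m$.

By the Varshamov–Gilbert lemma [22], at least $2^{m/8}$ of them are at mutual $L^2(J)$ distance at least $2A_0r^\beta$, where $A_0=\varepsilon_0/C$. By Fano's inequality, for every estimator $\widetilde c$ there is one of them for which
$$P^n_{c_{\mathbf e}}\big(\|\widetilde c-c_{\mathbf e}\|_{L^2(J)}<A_0r^\beta\big)\le C\varepsilon_0^2+C/m .$$

Drive all the equations by the same Brownian motion. Then $\|X^{\mathbf e}_t-X^0_t\|_{L^2}\le C\varepsilon$. Lemma 5.4 gives $\mathbb E\|\ell^{\mathbf e}-\ell^0\|_\infty\le C\Lambda^{-\iota}+C\Lambda^2\varepsilon$ for every $\Lambda\ge1$. Therefore $\mathbb P(\inf_J\ell^{\mathbf e}\ge\nu_0)\ge p_0-o(1)$, uniformly in $\mathbf e$. Choosing $\varepsilon_0$ with $C\varepsilon_0^2\le p_0/2$ completes the proof. ∎

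## 5. Appendix

**Lemma 5.1.** *Assume A1–A3, and let $P^0$ be the law of the solution with the same $(H^\star,a)$ and with $b=0$. For every Borel set $\mathsf A$ of paths and every $R>0$,*
$$\mathbb P(X\in\mathsf A)\le L^2/R+e^{R/2}P^0(\mathsf A)^{1/2}.$$

*Proof.* Let $T_R$ be the first time at which $\int_0^\cdot(b_s/a(X_s))^2ds$ reaches $R$. Then $\mathbb P(T_R<1)\le L^2/R$. By Girsanov's theorem, $\widetilde B=B+\int_0^{\cdot\wedge T_R}b_s/a(X_s)\,ds$ is a Brownian motion under an equivalent measure $\mathbb Q$, with $\mathbb E_{\mathbb Q}(d\mathbb P/d\mathbb Q)^2\le e^R$. By Gronwall's lemma, $X$ agrees up to $T_R$ with the driftless solution driven by $\widetilde B$. The Cauchy–Schwarz inequality concludes. ∎

The next lemma is a standard mixingale estimate, in the spirit of [21].

**Lemma 5.2.** *Let $q\ge2$ and $j_*\ge1$. Let $\Upsilon_i$, $i\in I$, be $\mathcal F_{t_i}$-measurable, with $\|\mathbb E_{t_{i-j}}\Upsilon_i\|_{L^q}\le A_j$ for $0\le j\le j_*$. Then*
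$$\Big\|\sum_{i\in I}\Upsilon_i\Big\|_{L^q}\le C|I|^{1/2}\Big(A_0+\sum_{l\ge0:\,2^l<j_*}2^{l/2}A_{2^l}\Big)+|I|A_{j_*} .$$

*Proof.* Telescope along the lags $0,1,2,4,\dots,j_*$. For two consecutive lags $j<j'$, the variables $\mathbb E_{t_{i-j}}\Upsilon_i-\mathbb E_{t_{i-j'}}\Upsilon_i$ are martingale differences along each residue class modulo $j'-j$. By Burkholder's inequality, their sum has norm at most $C((j'-j)|I|)^{1/2}A_j$. ∎

In Lemmas 5.3 and 5.4 we assume A1, A2 and $b=0$, and we write $H=H^\star$, $K=K_{H^\star}$, $c=c^\star$.

**Lemma 5.3.** *For $k\in\{1,2\}$, let $D_i=(X_{t_i}-X_{t_{i-k}})/(V_H^{1/2}(kh)^H)$.*

*(i) If $I$ is a set of consecutive indices with largest element $j$, then for every $q\ge2$,*
$$\Big\|\frac1{|I|}\sum_{i\in I}D_i^2-c(X_{t_j})\Big\|_{L^q}\le C\big(|I|^{-1/2}+(|I|h)^H\big).$$

*(ii) We have $\big\|\frac1n\sum_{i=2}^n\big(D_i^2-c(X_{t_i})\big)\big\|_{L^2}\le Cn^{-1/2}$.*

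*Proof.* Write $D_i=\int_0^{t_i}\psi(t_i-s)a(X_s)\,dB_s$. Here $\int_0^\infty\psi^2=1$, and $\psi(x)^2\le Ch^{2-2H}x^{2H-3}$ for $x\ge4h$. The variables $D_i^2-\int_0^{t_i}\psi(x)^2c(X_{t_i-x})\,dx$ satisfy Lemma 5.2 with $j_*=n$, $A_j=C(1+j)^{2H-2}$ and $A_n=0$. Since $\sum_i\int_{t_i}^\infty\psi^2\le C$,
$$\Big\|\sum_{i\in I}\Big(D_i^2-\int_0^\infty\psi(x)^2c(X_{t_i-x})\,dx\Big)\Big\|_{L^q}\le C|I|^{1/2}.$$
Moreover $\int\psi(x)^2(x+h)^\varkappa dx\le Ch^\varkappa$ for $0\le\varkappa\le1/2$. With (2.1), this gives (i). For (ii), it remains to prove that
$$\Big\|\frac1n\sum_i\big(c(X_{t_i})-c(X_{t_i-x})\big)\Big\|_{L^2}\le C\sqrt{x+h},\qquad x>0.\tag{5.1}$$

The process $X_{v+\cdot}$ solves the Volterra equation with the initial curve $\Theta_v(y)=\mathbb E_vX_{v+y}$. Since $K$ decreases,
$$\mathbb E|\Theta_{v+x}(y)-\Theta_v(y)|^2\le LxK(y)^2+L\int_y^\infty\big(K(u)-K(u+x)\big)^2du\le2LxK(y)^2 .$$
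Solve the equations with the initial curves $\Theta_v$ and $\Theta_{v+x}$, using the same independent Brownian motion. The mean square difference $f$ of the two solutions satisfies $f\le CxK^2+CK^2*f$. On $(0,1]$ we have $(K^2)^{*l}\le C^lK^2/\Gamma(2Hl)$, so iteration gives $f\le CxK^2$. Consequently
$$\big\|\mathbb E_v[c(X_{v+y+x})-c(X_{v+y})]\big\|_{L^2}\le C\sqrt x\,K(y).$$
Taking $v=0$ shows that the mean of the average in (5.1) is $O(\sqrt x)$. The centered terms satisfy Lemma 5.2 with $A_j\le C$ for all $j$, with $A_j\le C\sqrt x\,(jh)^{H-1/2}$ when $jh\ge2x$, and with $A_n=0$. As $\sum_{2^l<n}(2^lh)^H\le C$, we obtain (5.1). ∎

For $\Lambda\ge1$, put $\ell_\Lambda(x)=\int_0^1\phi_\Lambda(x-X_t)\,dt$ and $\ell^n_\Lambda(x)=\frac1n\sum_{i=1}^n\phi_\Lambda(x-X_{t_i})$.

**Lemma 5.4.** *The process $X$ has a continuous occupation density over each time interval. There is $\iota>0$ such that $\mathbb E\|\ell_\Lambda-\ell\|_\infty\le C\Lambda^{-\iota}$ for $\Lambda\ge1$, and $\mathbb E\|\ell^n_\Lambda-\ell\|_\infty\le C\Lambda^{-\iota/4}$ for $1\le\Lambda\le n^H$. In particular, $\ell$ is bounded and equicontinuous in probability, uniformly over the model.*

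*Proof.* Choose $\iota\in(0,1/6]$ with $1-\iota\ge2H_+(1+\iota)$. Let $\mathsf m$ be either Lebesgue measure on a subinterval of $[0,1]$, or the uniform measure on $\{t_1,\dots,t_n\}$. In the second case, assume $\Lambda\le n^H$. Let $\mu$ be the image of $\mathsf m$ under $X$.

Put $\delta=\Lambda^{-(1-\iota)/H}$, which is at least $h$ in the second case. With $s=(t-\delta)_+$, define
$$\widetilde X_t=\mathbb E_sX_t+a(X_s)\int_s^tK(t-u)\,dB_u .$$
By (2.1), $\|X_t-\widetilde X_t\|_{L^q}\le C\delta^{2H}=C\Lambda^{-2+2\iota}$. For $|\zeta|\ge\Lambda$ and $t\ge\delta$, we have $|\mathbb E_{t-\delta}e^{\mathrm i\zeta\widetilde X_t}|\le\exp(-\Lambda^{2\iota}/C)$. Expanding the square, we get
$$\Big\|\int e^{\mathrm i\zeta\widetilde X_t}\mathsf m(dt)\Big\|_{L^2}\le C\sqrt\delta\le C\Lambda^{-1-\iota},\qquad|\zeta|\ge\Lambda.\tag{5.2}$$
These bounds, used with $|\zeta|$ in place of $\Lambda$, give $\mathbb E|\int e^{\mathrm i\zeta x}\mu(dx)|\le C|\zeta|^{-1+2\iota}$ for $1\le|\zeta|\le\Lambda$. Esseen's concentration inequality then yields
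$$\mathbb E\sup_x\mu([x,x+1/\Lambda])\le C\Lambda^{-1+2\iota}.\tag{5.3}$$

Let $\varphi=\phi_{2\Lambda}-\phi_\Lambda$. Its Fourier transform is bounded and supported in $\{\Lambda\le|\zeta|\le4\Lambda\}$. By (5.2),
$$\mathbb E\sup_x\Big|\int\varphi(x-\widetilde X_t)\,\mathsf m(dt)\Big|\le C\Lambda^{-\iota}.$$
For each $t$, outside an event of probability $O(\Lambda^{-2})$ we have $|X_t-\widetilde X_t|\le\Lambda^{-2+3\iota}$, and then
$$|\varphi(x-X_t)-\varphi(x-\widetilde X_t)|\le C\Lambda^{3\iota}(1+\Lambda|x-X_t|)^{-2}.$$
With (5.3) and $|\varphi|\le C\Lambda$, this gives $\mathbb E\|\varphi*\mu\|_\infty\le C(\Lambda^{-\iota}+\Lambda^{-1+5\iota})\le C\Lambda^{-\iota}$.

Summing over dyadic multiples of $\Lambda$ proves the existence of a continuous density and the first bound. For the second bound, sum the discrete estimate from $\Lambda_0=2^{-j}\Lambda\asymp\Lambda^{1/4}$ up to $\Lambda$, and use
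$$\mathbb E\|\ell^n_{\Lambda_0}-\ell_{\Lambda_0}\|_\infty\le C\Lambda_0^2h^H\le C\Lambda^{-1/2}.$$
The last assertion follows from $|\ell_\Lambda|\le C\Lambda$ and $|\ell'_\Lambda|\le C\Lambda^2$. ∎

**Lemma 5.5.** *In the setting of Section 3, for every state $(m,s)$ and every $v\in[t-\Delta,s]$,*
$$\big|e^{-Q^\star_m(v,s)}-e^{-Q_m(v,s)}\big|+|\pi^\star_{m,s}-\pi_{m,s}|([v,s])\le Cn^{-1/2}\log n\,\big(1+Q_m(s,t)\big).$$

*Proof.* Fix $u\in[v,s]$ and let $f(x)=e^{-x}\psi_m(t-x)\mathbf 1_{[0,t-u]}(x)$. The Laplace transform of $K_H$ is $z^{-H-1/2}$. Hence, on $[0,t-u]$, the function $e^{-x}\psi^\star_m(t-x)$ is the image of $f$ under the causal Fourier multiplier $(h(1+\mathrm iy))^{H-H^\star}$.

For $|y|\le n^{9/H_-}$, this multiplier is $1+O(n^{-1/2}\log n)$. For larger $|y|$ it is $O(|y|^{H/2})$. Moreover $|\widehat f(y)|\le Cn^3|y|^{-H-1/2}$, because $f$ is a combination, with total weight at most $n^3$, of translates of nonincreasing functions $e^{-x}K(x)\mathbf 1_{x\le x_1}$ on $(0,\infty)$. Plancherel's identity gives
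$$\|\psi^\star_m-\psi_m\|_{[u,t]}\le Cn^{-1/2}\log n\,\|\psi_m\|_{[u,t]}+C/n .$$
Therefore
$$A(u):=\int_u^s|\psi_m^{\star2}-\psi_m^2|\le Cn^{-1/2}\log n\,\big(1+Q_m(u,s)+Q_m(s,t)\big).$$

On $[v,s]$, the measure $\pi_{m,s}$ is the law of the last point of a Poisson process with intensity $\frac\gamma2\psi_m^2$, and $e^{-Q_m(v,s)}$ is the probability that there is no point. Realize this process and its starred version from one planar Poisson process. This coupling bounds the left side of the lemma by
$$\gamma\int_v^s|\psi_m^{\star2}-\psi_m^2|(u)\,e^{-Q_m(u,s)}du=\gamma A(v)e^{-Q_m(v,s)}+\gamma\int_v^sA\,d\pi_{m,s}.$$
Since $xe^{-x}\le1$ and $\int Q_m(u,s)\,\pi_{m,s}(du)\le1$, the result follows. ∎
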